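\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\del}{\mathsf{Del}}
\newcommand{\delsave}{\mathsf{DelSave}}
\newcommand{\Omit}{\mathsf{Omit}}
\setlist{itemsep=0pt}

\title{A Short Proof of the Local Weak Degeneracy of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(v)$ be the length of a shortest cycle through a vertex $v$. Davies and Smith-Roberge proved that a planar graph is weakly $f$-degenerate whenever $f(v)\ge\max\{7-g(v),2\}$ for all $v$. Their theorem contains Thomassen's theorems on $5$-list-colouring planar graphs and on $3$-list-colouring those of girth at least five, together with the local and correspondence versions of these results. We give a short, self-contained proof. The induction precolours at most three vertices, and a single lemma about innermost cycles replaces most of the case analysis.
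\end{abstract}

\section{Introduction}\label{sec:intro}

The number of colours needed for a planar graph depends on its short cycles. Suppose each vertex must be coloured from its own list. Lists of size five always suffice, by a theorem of Thomassen~\cite{T94}. Euler's formula lowers this to four in the absence of triangles, and Thomassen~\cite{T95,T03} lowered it to three in the absence of cycles of length at most four. Postle and Smith-Roberge~\cite{PS22} showed that the three bounds can be applied vertex by vertex, using the following notion. (All graphs here are finite and simple.)

\begin{definition}
The \emph{girth} $g(v)$ of a vertex $v$ is the least length of a cycle through $v$, or $\infty$ if there is no such cycle.
\end{definition}

Their result is that lists of size $\max\{8-g(v),3\}$ suffice. In~\cite{PS23} they conjectured the same for the correspondence colouring of Dvo\v{r}\'ak and Postle~\cite{DP}, in which each edge carries its own matching of conflicting colours. Davies and Smith-Roberge~\cite{DS} settled the conjecture by way of weak degeneracy, a model of greedy colouring due to Bernshteyn and Lee~\cite{BL}.

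\begin{definition}
Let each vertex $v$ of a graph $G$ carry an integer \emph{value}, initially $f(v)$. The operation $\del(v)$ removes $v$ and subtracts one from the value of each neighbour of $v$. The operation $\delsave(v,w)$ does the same, except that the neighbour $w$ keeps its value; it is \emph{permitted} only if the current value of $v$ exceeds that of $w$. A sequence of operations is \emph{legal} if every $\delsave$ in it is permitted and no value is ever negative. The graph $G$ is \emph{weakly $f$-degenerate} if some legal sequence removes all its vertices.
\end{definition}

A weakly $f$-degenerate graph can be list coloured, and correspondence coloured, from lists of size $f(v)+1$; see~\cite{BL,DS}. For planar graphs, Bernshteyn, Lee and Smith-Roberge~\cite{BLS} showed that $f\equiv4$ works, and Han, Wang, Wu, Zhou and Zhu~\cite{HWWZZ} showed that $f\equiv 2$ works when the girth is at least five. The next theorem contains all of these results on planar graphs, and our purpose is to give a simpler proof of it.

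\begin{thm}[Davies and Smith-Roberge~\cite{DS}]\label{thm:main}
Let $G$ be a planar graph, and let $f:V(G)\to\mathbb N$ satisfy $f(v)\ge\max\{7-g(v),2\}$ for all $v$. Then $G$ is weakly $f$-degenerate.
\end{thm}

The only earlier proof we know of is that of~\cite{DS}, and we keep its outline, which goes back to Thomassen: one allows smaller values on the outer face, precolours a short path there, and removes some vertices beside that path. Our boundary conditions are a variant of those in~\cite{DS}, which combine conditions from~\cite{T95,T03} with conditions from~\cite{DLM,BLS}. Removing a boundary path of unbounded length is an idea of~\cite{PS22}. The two special removal sequences, in Sections~\ref{sec:wheel} and~\ref{sec:pockets}, are taken from~\cite{DS} and have precursors in~\cite{BLS} and~\cite{T03,HWWZZ} respectively.

The simplification comes from two changes. First, we precolour at most three vertices, where~\cite{PS22,DS} need four. This removes the girth conditions on the precoloured path, two of the three exceptional configurations of~\cite{DS}, and the checks that the removals create no exception. In one place we do need a fourth precoloured vertex, and there we simulate it with an observation of Han et al.\ (Lemma~\ref{lem:basic}\ref{b:zero}).

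Second, we treat in one step all the ways in which removing a path can damage the interior of the graph. Each of them yields a cycle that we call a \emph{pocket}, and an innermost pocket bounds a face (Lemma~\ref{lem:face}). Pockets can therefore be excluded by looking at degrees. The closest earlier argument is the last claim of~\cite{DS}, which applies induction inside one particular cycle after a long structural analysis. Applying induction inside an innermost pocket makes that analysis unnecessary. We obtain Theorem~\ref{thm:main} in full, but we do not reprove the four-vertex case of the auxiliary theorem of~\cite{DS}.

\section{Preliminaries}

We write $v(G)$ for the number of vertices of $G$, and often identify a subgraph with its vertex set. For a set $X$ of vertices, let
\[ f_X(v)=f(v)-|N(v)\cap X|. \]
Values never increase. So a sequence that removes every vertex is legal as soon as its saves are permitted and each vertex has nonnegative value when it is removed. The following facts are from~\cite{BL,HWWZZ}; we include their proofs.

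\begin{lemma}\label{lem:basic}
Let $G$ be a graph and let $f:V(G)\to\mathbb Z$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{b:mono} If $G$ is weakly $f$-degenerate and $f'\ge f$, then $G$ is weakly $f'$-degenerate.
\item\label{b:concat} If $G[X]$ is weakly $f$-degenerate and $G-X$ is weakly $f_X$-degenerate, then $G$ is weakly $f$-degenerate.
\item\label{b:zero} If $G$ is weakly $f$-degenerate and $f(z)=0$, then $G-z$ is weakly $f_{\{z\}}$-degenerate.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\ref{b:mono}, imitate a legal sequence for $f$, keeping every value at least as large as in the old run. If some $\delsave(v,w)$ is no longer permitted, then the new value of $w$ is at least that of $v$, and so exceeds the old value of $w$. We can then use $\del(v)$ instead. For~\ref{b:concat}, concatenate the two sequences.

For~\ref{b:zero}, take a legal sequence that removes $G$. It removes $z$ by $\del(z)$, and removes each earlier neighbour $u$ of $z$ by $\delsave(u,z)$. Thus every neighbour of $z$ has positive value for as long as both it and $z$ are present. Move $\del(z)$ to the front and replace each $\delsave(u,z)$ by $\del(u)$. The only effect on values is that these positive values fall by one. The other saves that preceded $\del(z)$ are made by non-neighbours of $z$, so they are still permitted.
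\end{proof}

Let $\delta G$ be the subgraph of a plane graph $G$ that bounds its outer face. The vertices not in $\delta G$ are \emph{interior}.

\begin{definition}
An edge of $G$ is \emph{bad} for $f$ if both its ends have value $1$, or if it lies in a triangle of $G$ and both its ends have value $2$. We call $f$ \emph{admissible on} $U\subseteq V(G)$ if no edge within $U$ is bad, and each vertex of $U$ has either value at least $2$, or value $1$ and girth at least five.
\end{definition}

\begin{definition}
A \emph{canvas} is a triple $(G,P,f)$, where $G$ is a plane graph and $f$ is an integer-valued function on $G-P$, such that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{c:path} $P\subseteq\delta G$ is a path with at most three vertices, possibly empty;
\item\label{c:int} $f(v)\ge\max\{7-g(v),2\}$ for every interior vertex $v$;
\item\label{c:adm} $f$ is admissible on $G-P$; and
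\item\label{c:three} no vertex of value $2$ has three neighbours in $P$.
\end{enumerate}
The vertices of $P$ are thought of as precoloured, and have no value.
\end{definition}

A vertex of girth at least five has at most one neighbour in $P$. Passing to a subgraph neither decreases girths nor creates interior vertices. These two remarks give the following.

\begin{obs}\label{obs:sub}
Let $(G,P,f)$ be a canvas. Then $f_P\ge0$ on $G-P$. Moreover, if $H\subseteq G$ and $S\subseteq\delta H$ is a path with at most three vertices that contains $V(P)\cap V(H)$, then $(H,S,f)$ satisfies \ref{c:path}--\ref{c:adm}.
\end{obs}

\begin{thm}\label{thm:inductive}
If $(G,P,f)$ is a canvas, then $G-P$ is weakly $f_P$-degenerate.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $G$ in the plane. All values are at least $2$, and those on triangles are at least $4$. Hence $(G,\emptyset,f)$ is a canvas, and Theorem~\ref{thm:inductive} applies.
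\end{proof}

\section{Properties of a minimum counterexample to Theorem~\ref{thm:inductive}}

For the rest of the paper, let $(G,P,f)$ be a counterexample to Theorem~\ref{thm:inductive} that minimises first $v(G)$ and then $\sum_{v\notin P}f(v)$. If $Y\subseteq V(G-P)$ is nonempty, then $(G-Y,P,f)$ is a smaller canvas, so $G-P-Y$ is weakly $f_P$-degenerate. Lemma~\ref{lem:basic}\ref{b:concat} now yields our basic tool.

\begin{obs}\label{obs:stuck}
Let $Y\subseteq V(G-P)$ be nonempty. Then $G[Y]$ is not weakly $f_{G-Y}$-degenerate. Consequently, there is no canvas $(H,S,h)$ with $v(H)<v(G)$, $H-S=G[Y]$ and $h_S=f_{G-Y}$ on $Y$. Also, $\deg(v)>f(v)$ for every $v\notin P$.
\end{obs}

\subsection{Cycles and chords}

\begin{lemma}\label{lem:cycle}
Let $D$ be a cycle and let $S$ be a subpath of $D$ with either at most two vertices, or three vertices of which one has girth at least five. Let $Y$ be the set of vertices drawn strictly inside $D$. If $f_{D-S}$ is admissible on $Y$, then $Y=\emptyset$.
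\end{lemma}
\begin{proof}
The outer face boundary of $H=G[Y\cup S]$ contains $S$ and every vertex of $Y$ with a neighbour in $D-S$. No vertex has three neighbours in $S$, as each vertex of $S$ would then lie in a triangle. So $(H,S,f_{D-S})$ is a smaller canvas, and $Y=\emptyset$ by Observation~\ref{obs:stuck}.
\end{proof}

\begin{cor}\label{cor:triangle}
No triangle has a vertex inside it. In particular, $G$ contains no $K_4$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:cycle} with $D-S$ a single vertex $x$. By~\ref{c:int}, $f_{\{x\}}$ is positive on $Y$, and is at least $3$ at vertices of girth three. The vertices of $Y$ where it equals $1$ are neighbours of $x$ of girth at least five, so no two are adjacent.
\end{proof}

\begin{lemma}\label{lem:chord}
The graph $G$ is $2$-connected, the cycle $\delta G$ has no chord, and $v(P)=3$.
\end{lemma}
\begin{proof}
We cannot extend $P$ by one vertex and still have a canvas: minimality would apply to that canvas, and Lemma~\ref{lem:basic}\ref{b:concat} would let us remove the added vertex first. In particular $P$ is nonempty. Since $f_P\ge0$, we also have $v(G-P)\ge2$.

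Suppose $G=G_1\cup G_2$, where $G_1$ and $G_2$ are proper induced subgraphs sharing at most one vertex. If they share no vertex outside $P$, then the canvases $(G_i,P\cap G_i,f)$ show that $G-P$ is weakly $f_P$-degenerate. So $G$ is connected, and they share a vertex $z\notin P$; say $P\subseteq G_1$. A path from $P$ to $z$ in $G_1$ runs in the outer face of $G_2$ until it reaches $z$. Thus $(G_2,z,f)$ is a canvas, contrary to Observation~\ref{obs:stuck}. Hence $G$ is $2$-connected.

Suppose a chord $xz$ of $\delta G$ divides $G$ into sides $G_1$ and $G_2$. If $P$ lies in one side, say $G_1$, then the canvas $(G_2,xz,f)$ contradicts Observation~\ref{obs:stuck}. So $P$ has three vertices, say $P=u_1u_2u_3$, and every chord has the form $u_2z$. Choose one with $f(z)$ minimum. If $z$ is adjacent to both $u_1$ and $u_3$, then $V(G-P)=\{z\}$ by Corollary~\ref{cor:triangle}, which is impossible. We may thus assume that $zu_3\notin E(G)$ and $u_3\in G_2$, so that $G_2$ has a vertex off the path $zu_2u_3$. By Observations~\ref{obs:sub} and~\ref{obs:stuck}, $(G_2,zu_2u_3,f)$ violates~\ref{c:three}: some vertex $b$ of value $2$ is adjacent to $z$, $u_2$ and $u_3$. By~\ref{c:int}, $b\in\delta G$. Then $u_2b$ is a chord, so $f(z)\le2$, and the triangle $u_2zb$ contradicts~\ref{c:adm}.

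Finally, if $v(P)\le2$, extend $P$ by one vertex along $\delta G$. A vertex violating~\ref{c:three} would again be the end of a chord. So we still have a canvas, a contradiction.
\end{proof}

Write $C=\delta G$ and $P=u_1u_2u_3$, and let $L$ be the path $C-u_2$, traversed from $u_1$ to $u_3$. By Corollary~\ref{cor:triangle}, $C-P$ is nonempty.

\begin{lemma}\label{lem:2chord}
An interior vertex $y$ has at most three neighbours on $L$, and they are consecutive. If there are three, the middle one has value $2$. In particular, if $g(y)\ge4$, then $y$ has at most one neighbour on $L$.
\end{lemma}
\begin{proof}
Let $x$ and $z$ be the first and last neighbours of $y$ on $L$. We may assume that $L$ has a vertex between them. Let $H$ be the part of $G$ drawn on or inside the cycle formed by $xyz$ and the subpath of $L$ from $x$ to $z$. By Observations~\ref{obs:sub} and~\ref{obs:stuck}, $(H,xyz,f)$ violates~\ref{c:three}, so some vertex $b$ of value $2$ is adjacent to $x$, $y$ and $z$. By~\ref{c:int}, $b\in C$. As $C$ has no chord, $xbz$ is a subpath of $L$.
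\end{proof}

\begin{lemma}\label{lem:3chord}
There is no path $xwyz$ with $x,z\in L$, $w$ and $y$ interior, $g(y)\ge5$ and $f(z)=1$.
\end{lemma}
\begin{proof}
Otherwise, let $H$ be the part of $G$ drawn on or inside the cycle formed by $xwyz$ and the subpath of $L$ between $x$ and $z$. The set $Y=V(H)\setminus\{x,w,y,z\}$ is nonempty, since $g(y)\ge5$. Let $S=xwy$. Then $(H,S,f)$ is a smaller canvas, where~\ref{c:three} holds because $y$ is in no triangle. So $H-S$ is weakly $f_S$-degenerate. As $f_S(z)=0$, Lemma~\ref{lem:basic}\ref{b:zero} shows that $G[Y]$ is weakly $f_{G-Y}$-degenerate, contrary to Observation~\ref{obs:stuck}.
\end{proof}

\begin{lemma}\label{lem:values}
No vertex has three neighbours in $P$. Every value on $C-P$ is at most $3$, and every vertex of value $3$ on $C-P$ has a neighbour of value $2$ on $L$.
\end{lemma}
\begin{proof}
A vertex $y$ with three neighbours in $P$ is interior, so $f(y)\ge4$. By Lemma~\ref{lem:2chord}, $C$ is then a $4$-cycle contained in $N(y)$. Corollary~\ref{cor:triangle} gives $\deg(y)=4$, contrary to Observation~\ref{obs:stuck}.

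If a vertex violates the second assertion, lower its value by one. This creates no bad edge, since a vertex of value $2$ in a triangle lies on $C$. We still have a canvas, contrary to minimality and Lemma~\ref{lem:basic}\ref{b:mono}.
\end{proof}

\subsection{Pockets}

We next describe what can go wrong among the interior vertices when a path is removed.

\begin{definition}
A path $Q$ in $G$ is \emph{lean} if at most one of its edges lies in a triangle. A \emph{pocket} of $Q$ is a cycle consisting of a subpath of $Q$ with at least three vertices, its \emph{base}, followed by a path disjoint from $C\cup Q$, its \emph{tip}. The tip must be either a single vertex, or two vertices both of girth at least five.
\end{definition}

\begin{lemma}\label{lem:nopocket}
Let $Q$ be a lean path, and let $Y$ be a set of interior vertices disjoint from $Q$. If no pocket of $Q$ has its tip contained in $Y$, then $f_Q$ is admissible on $Y$.
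\end{lemma}
\begin{proof}
A vertex $y\in Y$ with two nonconsecutive neighbours on $Q$ would be a tip. So $y$ has at most one neighbour on $Q$, or it has exactly two and forms a triangle with an edge of $Q$. By~\ref{c:int}, $f_Q(y)\ge1$, with equality only if $g(y)\ge5$ and $y$ has a neighbour on $Q$. If two such vertices were adjacent, their neighbours on $Q$ would be distinct and nonadjacent, so they would form a tip. Finally, if $g(y)=3$ and $f_Q(y)=2$, then $y$ is adjacent to both ends of the unique edge of $Q$ that lies in a triangle. Two adjacent vertices of this kind would complete a $K_4$.
\end{proof}

\begin{lemma}\label{lem:face}
Let $Q$ be an induced lean path with both ends on $C$. If $Q$ has a pocket, then it has one that bounds an inner face.
\end{lemma}
\begin{proof}
Choose a pocket $D$ enclosing as few faces as possible. Let $S$ be its tip and $Y$ the set of vertices inside it. Each vertex of $Q-D$ is joined to $C$ by a subpath of $Q$ avoiding $D$, so $Y$ is disjoint from $Q$. A pocket with its tip in $Y$ would therefore have its base within that of $D$, and would enclose fewer faces. By Lemma~\ref{lem:nopocket}, $f_Q$ is admissible on $Y$. There it equals $f_{D-S}$, so $Y=\emptyset$ by Lemma~\ref{lem:cycle}.

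It remains to exclude a chord drawn inside $D$. As $Q$ is induced, such a chord joins some $y\in S$ to the base, and it splits $D$ into two cycles. If $S=y$, these are not both triangles, since $Q$ is lean. If $S=yy'$, the one avoiding $y'$ is not a triangle, since $g(y)\ge5$. In both cases we find a smaller pocket with tip $y$.
\end{proof}

\subsection{Removing a path in $\delta G$}

Some vertex of $L$ has value $2$. Otherwise Lemma~\ref{lem:values} and~\ref{c:adm} make $C-P$ a single vertex of value $1$, and this vertex lies on a $4$-cycle. Let $v_1$ be the first vertex of value $2$ on $L$, let $v_0$ be its predecessor, and let $v_2,v_3,\dots$ be the vertices after it.

If the successor of $u_1$ on $L$ has value $1$, add it to $P$ to form $P^+$; otherwise let $P^+=P$. By Lemma~\ref{lem:values}, the only vertex before $v_1$ that can have value $3$ is $v_0$. Since vertices of value $1$ are nonadjacent,
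\begin{equation}\label{eq:start}
\text{either $v_0\in P^+$, or $f(v_0)=3$ and the predecessor of $v_0$ is in $P^+$.}
\end{equation}

We borrow an abbreviation from Dvo\v{r}\'ak and Smith-Roberge~\cite{DvS}. If the current value of $v$ is at least its current degree, then $\Omit(v)$ discards $v$ and changes no value. This stands for postponing $\del(v)$ until all other vertices are gone, when $v$ will still have nonnegative value.

\begin{definition}
A \emph{reduction} is a sequence of operations, applied to $G-P^+$ with initial values $f_{P^+}$, that removes a connected set $X$ containing $v_1$. We require that its saves are permitted and that each vertex of $X$ has nonnegative value when removed. Its \emph{outcome} is the function $f'$ on $G-P-X$ obtained from $f$ by subtracting from each vertex the amount it loses during the sequence. (The vertex of $P^+-P$, if any, loses nothing.)
\end{definition}

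\begin{lemma}\label{lem:reduction}
The outcome of a reduction is never admissible on $G-P-X$.
\end{lemma}
\begin{proof}
Suppose it is. Every vertex whose value has changed is adjacent to $X$, and so lies in $\delta(G-X)$. By Lemma~\ref{lem:values}, \ref{c:three} is vacuous. Thus $(G-X,P,f')$ is a smaller canvas, and $G-X-P$ is weakly $f'_P$-degenerate. Both $f_P$ and $f'_P$ vanish on $P^+-P$. By Lemma~\ref{lem:basic}\ref{b:zero}, $G-X-P^+$ is weakly $f'_{P^+}$-degenerate. So we can legally remove $G-P$ by deleting $P^+-P$, performing the reduction, and then removing $G-X-P^+$. This is a contradiction.
\end{proof}

Let $R=v_1\dots v_j$, where $j\ge1$ is the least index for which one of the following holds:
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{r:end} $v_{j+1}=u_3$;
\item\label{r:save} $j\ge2$ and $f(v_{j+1})<f(v_j)$;
\item\label{r:three} $f(v_{j+1})=3$, and $v_{j+2}$ does not have value $2$;
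\item\label{r:two} $j=2$, $f(v_3)=2$, $g(v_3)\ge5$, and $v_4$ does not have value $1$.
\end{enumerate}
Informally, we stop when the next vertex is precoloured, can be saved, or can afford to lose one. Let $\sigma$ be the sequence that removes $v_j,v_{j-1},\dots,v_1$ in this order. It begins with $\delsave(v_j,v_{j+1})$ if~\ref{r:save} holds, and all its other operations are $\del$.

\begin{lemma}\label{lem:R}
The path $R$ and the sequence $\sigma$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{R:values} All values on $R$ are $2$, except that possibly $f(v_2)=1$ and possibly $f(v_j)=3$. If $f(v_j)=3$, then $f(v_{j+1})=2$.
\item\label{R:lean} If an edge of $R$ lies in a triangle, then it is $v_{j-1}v_j$ and $f(v_j)=3$. Thus $R$ is lean.
\item\label{R:red} The sequence $\sigma$ is a reduction, and its outcome $f'$ is admissible on $C-P-R$. If $j\ge3$, then every $z\in C-P-R$ with $f'(z)=1$ has $f(z)=1$.
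\end{enumerate}
\end{lemma}
\begin{proof}
Let $2\le i\le j$. If $f(v_i)=3$, then $f(v_{i+1})=2$ because~\ref{r:three} fails at $i-1$; so~\ref{r:save} holds at $i$, and $i=j$. If $i\ge3$, then $f(v_i)\ge f(v_{i-1})$ because~\ref{r:save} fails at $i-1$; so $f(v_i)\ne1$ by~\ref{c:adm}. This proves~\ref{R:values}, and~\ref{R:lean} follows by~\ref{c:adm}.

Recall that $C$ has no chord. Hence each $v_i$ with $i\ge2$ has value at least $f(v_i)-1\ge0$ when it is removed, and $v_1$ has value at least $f(v_1)-2=0$. If~\ref{r:save} holds, then $v_j$ has no neighbour in $P^+$, so the save is permitted. Thus $\sigma$ is a reduction.

On $C-P-R$, only $v_0$ and $v_{j+1}$ can change value, and if both do then they are nonadjacent. If $v_0$ changes, then by~\eqref{eq:start} it falls from $3$ to $2$, and its predecessor does not have value $2$. If $v_{j+1}$ changes, then~\ref{r:three} or~\ref{r:two} holds. Either condition ensures that its new value is allowed and that $v_{j+1}v_{j+2}$ is not bad. It falls to $1$ only under~\ref{r:two}, where $j=2$.
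\end{proof}

Two configurations can prevent the outcome of $\sigma$ from being admissible on all of $G-P-R$. They are drawn in Figure~\ref{fig:two}, and we treat them in turn.

\begin{figure}[ht]\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=1.8pt}]
\draw (-0.6,0)--(3.6,0);
\foreach \i in {0,1,2,3} \node[v,label=above:$v_{\i}$] (a\i) at (\i,0) {};
\node[v,label=below:$w$] (w) at (1,-1) {};
\draw (a0)--(w)--(a1) (w)--(a2);
\begin{scope}[xshift=5.5cm]
\draw (0.4,0)--(4,0);
\draw[dotted,thick] (4,0)--(5.3,0);
\foreach \i in {1,2,3,4} \node[v,label=above:$v_{\i}$] (b\i) at (\i,0) {};
\node[v,label=above:$v_j$] at (5.3,0) {};
\node[v,label=below:$w_1$] (w1) at (1.5,-1) {};
\node[v,label=below:$w_2$] (w2) at (2.5,-1) {};
\draw[very thick] (b1)--(w1)--(w2)--(b3)--(b4);
\end{scope}
\end{tikzpicture}
\caption{The configurations of Section~\ref{sec:wheel} (left) and Section~\ref{sec:pockets} (right). The outer face is above.}\label{fig:two}
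\end{figure}

\section{Handling a vertex with three neighbours on $L$}\label{sec:wheel}

\begin{lemma}\label{lem:wheel}
No interior vertex has two neighbours in $R$ and a third in $C-P-R$.
\end{lemma}
\begin{proof}
Suppose $w$ does. By Lemma~\ref{lem:2chord}, these neighbours are consecutive, the middle one has value $2$, and $w$ has no other neighbour on $L$. By Lemma~\ref{lem:R}, the two in $R$ are $v_{j-1}$ and $v_j$, with $f(v_j)=3$ and $f(v_{j+1})=2$. The third is therefore $v_{j-2}$, and as it is not in $R$ we have $j=2$. Since $v_0\notin P$ lies in a triangle, \eqref{eq:start} gives $f(v_0)=3$. By Corollary~\ref{cor:triangle}, $N(v_1)=\{v_0,w,v_2\}$.

The values of $f_{P^+}$ at $v_0,v_1,v_2$ are $2,2,3$, and its value at $v_3$ is at most $2$. Hence
\[ \delsave(v_2,v_3),\quad \delsave(v_0,v_1),\quad \Omit(v_1) \]
is a reduction. Its outcome $f'$ equals $f$ on $C$ and $f_{\{v_0,v_2\}}$ on the interior vertices. By Lemma~\ref{lem:2chord}, an interior common neighbour of $v_0$ and $v_2$ is adjacent to $v_1$. So $w$ loses two, and every other vertex loses at most one. By~\ref{c:int}, all values remain positive and vertices of value $1$ have girth at least five. Lemma~\ref{lem:reduction} therefore gives an edge $yy'$ that is bad for $f'$, where we may assume $f'(y)<f(y)$.

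The only interior vertex of girth three that can have value $2$ is $w$, and $w$ has no remaining neighbour on $L$. Thus $f'(y)=f'(y')=1$. By Lemma~\ref{lem:2chord}, $y$ has no neighbour on $L$ besides one of $v_0,v_2$, so $y'$ is interior and is also adjacent to one of $v_0,v_2$. As $g(y)\ge5$, we may label $y$ and $y'$ so that $D=v_0v_1v_2y'yv_0$ is a cycle. The path $v_1v_2$ is lean and too short to have a pocket. Lemmas~\ref{lem:nopocket} and~\ref{lem:cycle}, with $S=y'yv_0$, show that no vertex is inside $D$. But $v_0v_1v_2$ lies on the outer face, so the neighbour $w$ of $v_1$ is inside $D$.
\end{proof}

\section{Handling the pockets of $R$}\label{sec:pockets}

If $R$ has a pocket, then one detour produces a path that has none.

\begin{lemma}\label{lem:detour}
If $R$ has a pocket, then $j\ge3$ and $\deg(v_2)=2$, and there are interior vertices $w_1,w_2$ of girth at least five such that $Q=v_1w_1w_2v_3\dots v_j$ is a lean path with no pocket.
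\end{lemma}
\begin{proof}
By Lemma~\ref{lem:face}, some pocket of $R$ bounds an inner face $F$. Its base also lies on the outer face, so each inner vertex of the base has degree two, and hence value $1$ by Observation~\ref{obs:stuck}. By Lemma~\ref{lem:R}\ref{R:values}, the base is $v_1v_2v_3$. Since $g(v_2)\ge5$, the tip has two vertices. Label them so that $F$ is bounded by $v_1v_2v_3w_2w_1v_1$. The path $Q$ is induced by Lemma~\ref{lem:2chord}, and it is lean because $R$ is lean and $w_1,w_2$ lie in no triangle.

Suppose $Q$ has a pocket. By Lemma~\ref{lem:face} again, some pocket of $Q$ bounds an inner face $F'$. This pocket avoids $v_2$, so $F'\ne F$. Let $q$ be an inner vertex of its base. If $q\ne v_3$, then the two edges of $Q$ at $q$ lie together on $F'$ and also on a second face, namely $F$ or the outer face. So $\deg(q)=2\le f(q)$, contrary to Observation~\ref{obs:stuck}.

Hence $q=v_3$ and $j\ge4$. The faces $F$, $F'$ and the outer face show that $N(v_3)=\{v_2,w_2,v_4\}$. Every cycle through $v_3$ then contains $v_2$ or $w_2$, so $g(v_3)\ge5$. By Lemma~\ref{lem:R}\ref{R:values}, $f(v_3)=2$ and $f(v_4)\ge2$. Thus~\ref{r:two} holds at index $2$, contrary to the choice of $j$.
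\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inductive}]
If $R$ has no pocket, let $Q=R$ and use the reduction $\sigma$. Otherwise take $Q$ from Lemma~\ref{lem:detour}. By Lemma~\ref{lem:2chord}, each of $w_1,w_2$ has exactly one neighbour on $L$, and by their girth at most one of them is adjacent to $u_2$. Extend $\sigma$ by deleting $w_1$ and $w_2$, starting with the neighbour of $u_2$ if there is one. Each $w_i$ has value at least $f(w_i)-2\ge0$ when it is removed, so this is again a reduction, and the two extra operations change no value on $C$.

In both cases $Q$ is lean and has no pocket, and the outcome $f'$ equals $f_Q$ on the remaining interior vertices of $G$. It is admissible on these vertices by Lemma~\ref{lem:nopocket}, and on $C-P-R$ by Lemma~\ref{lem:R}\ref{R:red}. By Lemma~\ref{lem:reduction}, some edge $yz$ with $y$ interior and $z\in C-P-R$ is bad for $f'$.

Suppose $yz$ lies in a triangle and $f'(y)=2$. Then $y$ has two neighbours on $Q$, and they are consecutive because $Q$ has no pocket. They have girth three, so they lie in $R$. This contradicts Lemma~\ref{lem:wheel}.

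Hence $f'(y)=f'(z)=1$. Then $g(y)\ge5$ and $y$ has a neighbour on $Q$. By Lemma~\ref{lem:2chord}, $z$ is the only neighbour of $y$ on $L$, so $Q\neq R$ and $y$ is adjacent to $w_1$ or $w_2$. In particular $j\ge3$, and $f(z)=1$ by Lemma~\ref{lem:R}\ref{R:red}. Now $v_1w_1yz$ or $v_3w_2yz$ is a path forbidden by Lemma~\ref{lem:3chord}. This contradiction completes the proof.
\end{proof}

\end{document}
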